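# The Krapivsky–Redner conjecture for random friend trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a random friend tree, each new vertex attaches to a random neighbour of a random vertex. We prove that the number of non-leaves, divided by $n^\mu$, converges almost surely to a positive non-degenerate limit for some constant $\mu$. The degrees of the non-leaves have a deterministic limit law with $p_k\sim c_1k^{-1-\mu}$. We also show that the height and the diameter, divided by $\log n$, converge to constants.

## 1. Introduction

The random friend tree, also called the isotropic redirection model, goes back to Saramäki and Kaski [10]. The tree $T_2$ is an edge. To obtain $T_{n+1}$, choose a uniform vertex of $T_n$, choose a uniform neighbour of it, and attach a new vertex to that neighbour. Let $X_n^k$ and $X_n^{\ge k}$ count the vertices of degree $k$ and of degree at least $k$.

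Krapivsky and Redner [8] predicted an exponent $\mu$, numerically about $0.566$, that governs both the number of non-leaves and their degrees. Addario-Berry, Briend, Devroye, Donderwinkel, Kerriou and Lugosi [1, open questions (1) and (2)] formulate the conjecture as follows:

- $n^{-\mu}X_n^{\ge2}$ converges almost surely to a non-degenerate random variable;
- $X_n^k/X_n^{\ge2}$ has an almost sure limit of order $k^{-1-\mu}$.

**Previous results.** Cannings and Jordan [2] proved that $X_n^{\ge2}=o(n)$. The best results I know of are in [1]. For constants $0.1<\delta\le\lambda<0.9$ and each $k\ge2$, almost surely $n^\delta\ll X_n^{\ge k}\ll n^\lambda$ and $X_n^{\ge k}=\Theta(X_n^{\ge2})$. Also
$$1\le\liminf\frac{\operatorname{diam}T_n}{\log n}\le\limsup\frac{\operatorname{diam}T_n}{\log n}\le4e.$$
That paper also shows that $Z_v=\lim\deg_{T_n}(v)/n$ exists, and conjectures that $\sum_vZ_v=1$. Recently Hartle, Krapivsky, Redner and Zhang [7] used rate equations to compute exponents for modified models that forbid redirection between non-leaves. For the original model, the existence of $\mu$ remained open.

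**Theorem.** There are constants $\mu,c,c_1>0$ and a probability distribution $(p_k)_{k\ge2}$ with all $p_k>0$ such that the following hold almost surely.

1. $n^{-\mu}X_n^{\ge2}\to X$, where $0<X<\infty$ and the law of $X$ is not a point mass.
2. $X_n^k/X_n^{\ge2}\to p_k$ for every $k\ge2$, and $p_k\sim c_1k^{-1-\mu}$ as $k\to\infty$.
3. The height of $T_n$ from vertex 1 is $(c+o(1))\log n$, and its diameter is $(2c+o(1))\log n$.
4. $\sum_vZ_v=1$.

Moreover, $\sqrt2-1\le\mu<3/4$ and $c\le e$. In terms of the function $m$ defined in Section 4,
$$m(\mu,1)=1,\qquad c=\inf\{\theta/\log z:\ \theta>0,\ z>1,\ m(\theta,z)<1\}.\tag{1}$$

We do not obtain a closed form for $\mu$ or certify the numerical estimate $0.566$.

**Method.** Our argument resembles the approach of Cooper, Frieze and Uehara [4] to the height of random $k$-trees. There, every ancestral line keeps returning to one local configuration. The generating function of a level set is therefore essentially a power of a single factor, and the answer is read off from where this factor equals 1. The matching lower bound comes from restarting a Galton–Watson process in continuous time, following Devroye [5]. We follow this scheme for the height in Section 7.

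Friend trees have no evident finite system of configurations, since influence travels both ways along every edge. Our recurring configuration is an edge across which influence never passes. This conditions on the whole future, as do regeneration times for random walks [12]. The main difficulty is to show that the resulting factor takes the value 1, rather than jumping from below 1 to infinity. Proposition 4 does this by a finite-size criterion in the spirit of [11].

## 2. Construction

Let every vertex ring at rate 1 and then give a new leaf to a uniform neighbour. Start from a star with centre $o$ and $\ell\ge2$ leaves. For $\ell=2$ the jump chain is $(T_n)_{n\ge3}$. The size $N(t)$ is a Yule process, so $e^{-t}N(t)\to\Gamma$ almost surely and in $L^2$, where $\Gamma$ is Gamma$(\ell+1)$. The time $t_n$ at which the size reaches $n$ thus satisfies
$$ne^{-t_n}\to\Gamma.\tag{2}$$

The non-leaves form a subtree rooted at $o$, called the *core*. Its size is $C(t)$. A core vertex $v$ has state $(L_v,D_v)$, its number of leaf neighbours and its degree. *Gaining a leaf* adds $(1,1)$ to the state.

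Label potential core vertices by finite words of positive integers, with $o$ the empty word. Write $|x|$ for the length of $x$, $x_j$ for its prefix of length $j$, and $x^-$ for its parent.

Give each label $v$ four independent unit Poisson processes $\omega_v=(A_v,B_v,U_v,V_v)$. The process $B_v$ lives on $(0,\infty)^2$ and the others on $(0,\infty)\times(0,1)$. A point $(a,y)$ has *age* $a$ and *mark* $y$. List the points of $A_v$ by age as $(a_{v,i},y_{v,i})$, and put
$$J_v(a)=\#\{i:a_{v,i}\le a\},\qquad\sigma_o=0,\qquad\sigma_{vi}=\sigma_v+a_{v,i}.$$

A label $v$ either joins the core at time $\sigma_v$, in which case it is *born*, or never joins. If $v$ is born, a point $(a,y)$ of $\omega_v$ acts at time $\sigma_v+a$ as follows.

| Point of | Succeeds if | Effect |
|---|---|---|
| $B_v$ | $y\le L_v$ | $v$ gains a leaf |
| $A_v$ (the $i$th) | $y\le L_v/D_v$ | $L_v$ drops by 1, and $vi$ is born in state $(1,2)$ |
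| $V_v$ | $y\le1/D_{v^-}$ | $v$ gains a leaf |
| $U_v$ | $y\le1/D_v$ | $v^-$ gains a leaf |

The root does not use $U_o$ or $V_o$. These are exactly the transition rates of the friend tree. At age $a$ we always have
$$D_v\ge2,\qquad D_v-L_v\le1+J_v(a).\tag{3}$$

**Driven processes.** Let $\eta_v$ consist of $A_v$, $B_v$ and the $\omega_u$ of all strict descendants $u$ of $v$. Write $\eta=\eta_o$.

For a locally finite *input* $I\subset(0,\infty)$, let $\mathcal T(I,\eta)$ follow the same rules, except that the root starts in state $(1,2)$ and gains an extra leaf at each time in $I$. In a tie the input acts first. The bounds (3) still hold. The subtree of a born label $v\ne o$ evolves as $\mathcal T(I_v,\eta_v)$, where $I_v$ is the set of ages of the successful points of $V_v$.

Almost surely these processes are well defined for all inputs at once. Indeed, only finitely many labels have $\sigma_v\le t$, and by time $t$ each gains only finitely many leaves from sources other than $B_v$. So $D_v$ is bounded by a Yule process driven by $B_v$ from a large enough initial value.

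**Comparison chains.** Fix a label $v$ and a starting age $s$.

The *lower chain* starts at 1 and is absorbed at 0. It rises by 1 at each point of $B_v$ whose mark is at most its current value, and falls by 1 at every point of $A_v$. If $L_v\ge1$ at age $s$, then $L_v$ dominates this chain from then on, whatever happens elsewhere.

The *upper chain* $\overline D$ rises at points of $B_v$ by the same rule. It also rises at the time of every point of $V_v$ and of each $U_{vi}$, regardless of marks or births. If it starts at or above $D_v$, it stays so. Its jump rate at age $a$ is $\overline D+1+J_v(a)$. Hence $e^{-a}\overline D(a)$ is an $L^1$-bounded submartingale, and its supremum is almost surely finite.

## 3. Hubs and cuts

Say that $v$ *takes off at age $s$* if its lower chain started at $s$ is at least $e^{a-s}/2$ at every age $a\ge s$. Let $q$ be the probability of this event. Call $v$ *strong* if it takes off at age 0.

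Call $v\ne o$ a *cut* if $v$ and $v^-$ are both strong, and neither $U_v$ nor $V_v$ has a point with $y\le2e^{-a}$. This is a property of the Poisson processes alone. If a cut $v$ is born, no point of $U_v$ or $V_v$ ever succeeds.

**Lemma 1.** We have $q>0$. For every $\varepsilon>0$, the event
$$E_x(\varepsilon)=\{x1\text{ is a cut},\ a_{x,1}\le\varepsilon,\ y_{x,1}\le1/2\}$$
depends only on $\eta_x$ and has positive probability. If $x$ is born and $y_{x,1}\le1/2$, then $x1$ is born.

*Proof.* Run the lower chain $\underline L$ from the value 7. Stopped at absorption, $e^{-a}(\underline L(a)-1)$ is a martingale starting at 6. Its variance is at most $\int_0^\infty e^{-2a}(7e^a+1)\,da=15/2$. By Doob's inequality, with probability at least $1/6$ we have $\underline L(a)\ge3e^a$ for all $a$.

Started from 1, the chain has positive probability of reaching 7 by seven rises followed by one fall, all before age $\min(\varepsilon,\log2)$. So with positive probability $x$ is strong and $a_{x,1}\le\varepsilon$. The remaining conditions in $E_x(\varepsilon)$ are independent of this event and have positive probability.

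Finally, (3) gives $L_x/D_x\ge1/2$ before the first point of $A_x$. ∎

It is proved in [1] that every edge has an endpoint of linear degree. We need a version that is uniform over all inputs.

**Lemma 2.** For each label $v=ui$ there is an almost surely finite variable $\kappa_v$, a fixed function of $(\omega_u,i,\omega_v)$, with the following property. In every driven process in which $v$ is born, some $x\in\{u,v\}$ satisfies
$$D_x(\sigma_v+a)\ge e^a/\kappa_v\qquad\text{for all }a\ge0.$$

*Proof.* Call a point $(s,y)$ of $V_v$ *low* if $y\le1/(1+J_u(a_{u,i}+s))$. Since $J_u$ grows linearly, there are infinitely many low points. Call a low point *good* if $u$ takes off at age $a_{u,i}+s$ and $v$ takes off at age $s$.

By the strong Markov property, the first low point after any given age is good with conditional probability $q^2$ given the past. Lévy's 0–1 law shows that a good point exists almost surely. Let $s$ be the age of the first one, and put $\kappa_v=2e^s$.

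If $L_u=0$ when this point acts, then it succeeds, by (3). So immediately afterwards $L_u\ge1$ or $L_v\ge1$. The corresponding lower chain gives the claim for $a\ge s$. For $a<s$ the claim is trivial. ∎

A born label is *exposed* if none of its strict ancestors is a cut. The exposed cuts are the *first cuts*. The other exposed labels, including $o$, form the *block*. Let $\mathbb P^*$ be the law of $\mathcal T(\varnothing,\eta)$ conditioned on $o$ being strong.

**Lemma 3.** Both in the friend tree and under $\mathbb P^*$, given the entire history of the block and the first cuts with their birth times, the subtrees of the first cuts are independent with law $\mathbb P^*$. Almost surely there are infinitely many first cuts under $\mathbb P^*$, and at least one in the friend tree.

*Proof.* Reveal $\omega_o$ and explore the labels generation by generation. For each child $v$ of a revealed label, ask whether $v$ is a cut. If it is not, reveal $\omega_v$. If it is, explore no further there.

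At each cut where we stop, all we have learned about $\eta_v$ is that $v$ is strong. No point of $U_v$ or $V_v$ succeeds. So the revealed data determine the history of the block and which of these cuts are born, and each of their subtrees has empty input. This proves the first claim.

Under $\mathbb P^*$, (3) gives $L_o/D_o\to1$. Almost surely, infinitely many children $i$ of the root are cuts with $y_{o,i}\le1/2$. All but finitely many of these are born.

In the friend tree, the youngest core vertex has $L/D\ge1/2$, so infinitely many labels are born. At the birth of $x$, the event $E_x(1)$ has a fixed positive probability given the past. By Lévy's 0–1 law, some cut is born. ∎

## 4. The renewal factor reaches 1

For $\theta,z>0$, give the label $x$ weight $w(x)=z^{|x|}e^{-\theta\sigma_x}$. Summing over all labels of a level, born or not,
$$\mathbb E\sum_{|x|=n}w(x)=(z/\theta)^n.\tag{4}$$
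Define
$$m(\theta,z)=\mathbb E^*\sum_{x\text{ first cut}}w(x),\qquad b(\theta,z)=\mathbb E^*\sum_{x\in\text{block}}w(x).$$
Let $m_0,b_0$ be the same expectations for the friend tree. By Lemma 3, the generating function of the level sets of the core is
$$\mathbb E\sum_{x\text{ born}}w(x)=b_0+m_0\,b\sum_{j\ge0}m^j.\tag{5}$$

Call a label *accessible* if it is exposed in $\mathcal T(I,\eta)$ for some input $I$, which may depend on $\eta$. Only the finitely many input times up to $\sigma_x$ matter for the label $x$. So this event is a projection of a Borel set, and is measurable after completion. Put
$$R_n=\sum_{|x|=n,\ x\text{ accessible}}w(x),\qquad r_n=\mathbb ER_n,\qquad r(\theta,z)=\sum_{n\ge0}r_n.$$

Let $F(I,\eta)$ be the total weight of the exposed labels of $\mathcal T(I,\eta)$. Then $F\le\sum_nR_n$, and
$$b+m=\mathbb E^*F\le r/q,\qquad b_0+m_0\le1+(z/\theta)\,r.\tag{6}$$
The second bound holds because the subtree of each born child of $o$ is a driven process. It is uniform in $\ell$.

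**Proposition 4.** If $m(\theta,z)<\infty$, then $r_n$ decays geometrically at every point of some neighbourhood of $(\theta,z)$.

*Proof.* We use repeatedly that $w(x)$, and whether $x$ is exposed or accessible, depend only on the $\omega_u$ with $u$ outside the subtree of $x$.

**Step 1: $\mathbb E^*F<\infty$.** If $x\ne o$ is exposed and $E_x(1)$ occurs, then $x$ or $x1$ is a first cut. Each first cut arises in this way from at most two labels $x$. By independence,
$$\mathbb P(E_o(1))\,\min(1,ze^{-\theta})\,(\mathbb E^*F-1)\le2m<\infty.$$

**Step 2: inputs of exponentially decaying intensity.** Fix $K\ge1$ and put $\rho(a)=\min(1/2,Ke^{-a})$. Let $\Pi$ be a Poisson process of intensity $\rho$, independent of $\eta$. By the Mecke formula,
$$\beta_K:=\mathbb E\sum_{I\subseteq\Pi}F(I,\eta)=\sum_{k\ge0}\int_{a_1<\dots<a_k}\mathbb EF(\{a_1,\dots,a_k\},\eta)\prod_{i=1}^k\rho(a_i)\,da_i.\tag{7}$$
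We show that $\beta_K<\infty$ by producing such inputs inside the block under $\mathbb P^*$.

Let $u=1$, and let $v=u1$ be its first child. For constants $C_0,T,d$, let $G$ be the intersection of the following three events.

- **(G1)** $a_{o,1}\le1$ and $y_{o,1}\le1/2$. The upper chain of $o$, started from 2 at age 0, is at most $d$ at age $T+1$.
- **(G2)** Up to age $T$ of $u$:
  - $A_u$ has exactly one point, of age at most 1 and mark at most $1/2$;
  - $B_u$ has no point of mark at most 1;
  - $V_u$ has exactly one point, of age in $(T-1,T)$ and mark at most $1/d$;
  - no point of $U_v$ occurs.
- **(G3)** $u$ takes off at age $T$. Its upper chain, started from 3 at age $T$, is at most $C_0e^{a-T}$ at every age $a\ge T$.

The conditional probability of (G3) given (G1) and (G2) does not depend on $T$ or $d$. It is positive for a large enough absolute constant $C_0\ge3e$. Next take $T=1+\log(C_0K)>2$. Finally, using Lemma 1, take $d$ so large that (G1) has positive $\mathbb P^*$-probability. As (G2) is independent of (G1), we get $\mathbb P^*(G)>0$. The event $G$ does not involve $V_v$ or $\eta_v$.

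On $G$, both $u$ and $v$ are born, and $\sigma_v\le2$. After the birth of $v$, the vertex $u$ stays in state $(0,2)$ until the point of $V_u$. That point succeeds, and $u$ then stays in state $(1,3)$ until age $T$. The ages of $u$ and $v$ differ by at most 1. So, whatever $V_v$ and $\eta_v$ are,
$$\tfrac12e^{a-T}\le D_u(\sigma_v+a)\le\max(2,C_0e^{a+1-T})=1/\rho(a)\qquad(a\ge0).\tag{8}$$
Also $u$ is not strong, so neither $u$ nor $v$ is a cut. Hence on $G$,
$$F(\varnothing,\eta)\ge z^2e^{-2\theta}F(I_v,\eta_v).$$

Now condition on everything except $V_v$. Then $I_v$ is a point process with intensity $\lambda(a)=1/D_u((\sigma_v+a)-)$, a deterministic function of $I_v\cap(0,a)$. Its density at the configuration $\{a_1<\dots<a_k\}$ is
$$\exp\Big(-\int_0^\infty\lambda(a)\,da\Big)\prod_i\lambda(a_i).$$
On $G$, by (8), this is at least $e^{-2e^T}\prod_i\rho(a_i)$. Comparing with (7) gives
$$\mathbb E^*F\ge z^2e^{-2\theta}e^{-2e^T}\,\mathbb P^*(G)\,\beta_K.$$
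Thus $\beta_K<\infty$ for every $K\ge1$.

**Step 3: $r<\infty$.** Call $u\ne o$ *slow* if $\kappa_{u_l}>K$ for all $1\le l\le|u|-2$. Let $\Pi_u$ be the set of ages of the points of $V_u$ with $y\le\rho(a)$.

Let $x\ne o$ be accessible, and fix an input that exposes it. Suppose first that $\kappa_{x_j}\le K$ for some $1\le j<|x|$, and take the least such $j$. By Lemma 2, one of the labels $u\in\{x_j,x_{j+1}\}$ satisfies
$$D_{u^-}(\sigma_u+a)\ge\max(2,e^a/K)\qquad\text{for all }a\ge0.$$
This $u$ is slow, and $I_u\subseteq\Pi_u$. Writing $x=ux'$, the label $x'$ is exposed in $\mathcal T(I_u,\eta_u)$.

If there is no such $j$, then $u=x$ is itself slow, and $x$ corresponds to the root term of $F(\varnothing,\eta_u)$. The two cases give
$$\sum_{n\ge1}R_n\le\sum_{u\text{ slow}}w(u)\sum_{I\subseteq\Pi_u}F(I,\eta_u).$$
The pair $(\Pi_u,\eta_u)$ is independent of $w(u)\mathbf 1\{u\text{ slow}\}$. Therefore
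$$r\le1+\beta_K\,\mathbb E\sum_{u\text{ slow}}w(u).\tag{9}$$

Write $a_i(\omega)$ for the age of the $i$th point of the first component of $\omega$. The formula $\theta e^{-\theta a_i(\omega)}\mathbb P(d\omega)$ defines a probability law on pairs $(\omega,i)$. Summing over $u=i_1\cdots i_n$ gives
$$\mathbb E\sum_{|u|=n,\ u\text{ slow}}w(u)=(z/\theta)^n\,\widehat{\mathbb P}(u\text{ is slow}),$$
where under $\widehat{\mathbb P}$ the pairs $(\omega_{u_l},i_{l+1})$, $0\le l<n$, are independent with this law.

The variable $\kappa_{u_l}$ depends only on pairs $l-1$ and $l$. So the $\kappa_{u_l}$ with $l<n$ odd are independent and identically distributed. They are $\widehat{\mathbb P}$-almost surely finite, by absolute continuity. Hence
$$\widehat{\mathbb P}(u\text{ is slow})\le\varepsilon_K^{\lfloor(n-1)/2\rfloor},$$
where $\varepsilon_K\to0$ as $K\to\infty$. Choose $K$ with $(z/\theta)^2\varepsilon_K<1$. Then (9) is finite.

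**Step 4: submultiplicativity.** If $xx'$ is accessible, then $x$ is accessible and $x'$ is accessible for $\eta_x$. By independence, $r_{n+k}\le r_nr_k$.

By Step 3, $r_n(\theta,z)<1$ for some $n\ge1$. By (4) and dominated convergence, $r_n$ is continuous in $(\theta,z)$, so $r_n<1$ on a neighbourhood. Submultiplicativity gives geometric decay there. ∎

**Corollary 5.** There is a unique $\mu>0$ with $m(\mu,1)=1$. Moreover:

- (a) $r(\theta_0,1)<\infty$ for some $\theta_0\in(0,\mu)$.
- (b) Under $\mathbb P^*$, the sum $\sum_{x\text{ first cut}}e^{-\mu\sigma_x}$ lies in $L^s$ for some $s>1$.
- (c) The generating function (5) is finite whenever $m(\theta,z)<1$. In particular, $\mathbb EC(t)=O(e^{\theta t})$ for every $\theta>\mu$.

*Proof.* By Proposition 4 and (6), the set $\{m<\infty\}$ is open. Dominated convergence on this set, and Fatou's lemma off it, show that $m$ is continuous as a map into $(0,\infty]$.

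By Lemma 3, $m(\theta,1)\to\infty$ as $\theta\downarrow0$. By (4), $m(\theta,1)\to0$ as $\theta\to\infty$. The function is strictly decreasing where finite, so $\mu$ exists and is unique. Parts (a) and (c) now follow from Proposition 4 and (6).

For (b), take $(\theta,z)=(\mu,1)$ and put $Y_n=\sum_{|x|=n}w(x)\ge R_n$. The conditional Minkowski inequality gives $\|Y_n\|_2\le\|Y_1\|_2^n<\infty$. With $1/s=1-\delta/2$, Hölder's inequality gives
$$\|R_n\|_s\le r_n^{1-\delta}\,\|Y_1\|_2^{\delta n}.$$
This is summable for small $\delta>0$. Conditioning on $o$ being strong costs only a constant factor. ∎

## 5. Counting non-leaves

By Lemma 3, the successive blocks under $\mathbb P^*$ are the individuals of a Crump–Mode–Jagers branching process. Its reproduction point process $\xi$ consists of the birth times of the first cuts. We use the following special case of Nerman's theorem [9, Theorem 5.4], together with the $x\log x$ criterion ([6] and [9, Proposition 1.1]). Write $\hat\xi(\theta)=\int e^{-\theta t}\xi(dt)$.

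> Suppose that $\xi$ is almost surely infinite and has absolutely continuous intensity. Suppose that $\mathbb E\hat\xi(\mu)=1$, that $\hat\xi(\mu)\in L^s$ for some $s>1$, and that $\mathbb E\hat\xi(\theta_0)<\infty$ for some $0<\theta_0<\mu$. Then there is an integrable, almost surely positive variable $W$ with the following property. Let $\phi\ge0$ be a càdlàg process determined by an individual's life, vanishing at negative times, with $\mathbb E\sup_te^{-\theta_0t}\phi(t)<\infty$. Then, summing over individuals,
> $$e^{-\mu t}\sum_x\phi_x(t-\sigma_x)\to W\int_0^\infty e^{-\mu t}\,\mathbb E\phi(t)\,dt\qquad\text{almost surely.}$$

Our $\xi$ has intensity at most $q^{-1}e^t\,dt$. Lemma 3 and Corollary 5 supply the other hypotheses on $\xi$. By (6), the moment condition on $\phi$ holds whenever $\phi(t)$ is at most the number of exposed labels born by time $t+1$.

For a set $\mathcal P$ of pairs of integers, let $C_{\mathcal P}(t)$ count the core vertices $x$ with $(D_x(t),J_x(t-\sigma_x))\in\mathcal P$. Put $\bar b=b(\mu,1)\in[1,\infty)$, and define a probability law on pairs $(D,J)$ by
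$$\pi(\mathcal P)=\frac1{\bar b}\,\mathbb E^*\sum_{x\in\text{block}}e^{-\mu\sigma_x}\int_0^\infty\mu e^{-\mu a}\,\mathbf 1\{(D_x(\sigma_x+a),J_x(a))\in\mathcal P\}\,da.\tag{10}$$
Nerman's theorem gives $e^{-\mu t}C_{\mathcal P}(t)\to(\bar b/\mu)W\pi(\mathcal P)$ under $\mathbb P^*$. To transfer this to the friend tree, we need a dominating variable.

**Lemma 6.** Let $S=\sup_te^{-\mu t}C(t)$. Then $\mathbb E^*S^s<\infty$ for all $0<s<1$.

*Proof.* We know that $S<\infty$ almost surely. Choose $M$ with $\mathbb P^*(S>M)\le1/4$.

Consider the individuals born in $(t,t+1]$ whose mothers were born by time $t$. Apply Nerman's theorem with $\phi(t)=\xi(t,t+1]$ for $t\ge0$. It shows that, for some $\delta>0$ and all large $t$, there are at least $\delta e^{\mu t}$ such individuals with probability at least $1/2$.

Given the lives of all individuals born by time $t$, these individuals carry independent copies $S_x$ of $S$, and $S\ge e^{-\mu(t+1)}S_x$. With $g_t=\mathbb P^*(S>Me^{\mu(t+1)})$, this gives
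$$\tfrac14\ge\tfrac12\big(1-\exp(-\delta e^{\mu t}g_t)\big).$$
So $g_t=O(e^{-\mu t})$, that is, $\mathbb P^*(S>y)=O(1/y)$. ∎

In the friend tree, the first cuts $x$ carry independent copies $(W_x,S_x)$ of $(W,S)$. With $s=\theta_0/\mu<1$,
$$\mathbb E\Big(\sum_xe^{-\mu\sigma_x}S_x\Big)^s\le m_0(\theta_0,1)\,\mathbb E^*S^s<\infty.$$
Since $b_0(\theta_0,1)<\infty$, the initial block almost surely has $O(e^{\theta_0t})$ vertices at time $t$. Dominated convergence in the sum over first cuts now gives, almost surely,
$$e^{-\mu t}C_{\mathcal P}(t)\to Y\pi(\mathcal P),\qquad Y=\frac{\bar b}\mu\sum_{x\text{ first cut}}e^{-\mu\sigma_x}W_x.\tag{11}$$
Here $Y>0$ by Lemma 3, and $\mathbb EY$ is bounded uniformly in $\ell$ by (6). By (2),
$$n^{-\mu}X_n^{\ge2}\to X:=Y\Gamma^{-\mu}\in(0,\infty),\qquad X_n^k/X_n^{\ge2}\to p_k:=\pi(D=k).$$

It remains to show that $X$ is not constant. For every $\ell$, the tree $T_{\ell+1}$ is a star with positive probability. Given this event, $X$ has the law of $Y\Gamma^{-\mu}$ for the process started from that star. As $\ell\to\infty$, we have $\Gamma\to\infty$ in probability while $\mathbb EY$ stays bounded. So $\mathbb P(X<\varepsilon)>0$ for every $\varepsilon>0$. Since $X>0$, part 1 follows.

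## 6. The degree tail and the value of $\mu$

**The tail.** Put $Q_k=\sum_{j\ge k}p_j$ and $h_j=\pi(J\ge j)$. A strong root has degree at least $k$ from age $\log(2k)$ on. Also, $\mathbb Ee^{-\mu a_{x,j}}=(1+\mu)^{-j}$, and $A_x$ is independent of $e^{-\mu\sigma_x}\mathbf 1\{x\text{ accessible}\}$. So (10) gives
$$Q_k\ge(2k)^{-\mu}/\bar b,\qquad h_j\le q^{-1}r(\mu,1)(1+\mu)^{-j}.\tag{12}$$

A counting process with unit jumps and a continuous compensator is a time-changed Poisson process. It is therefore asymptotic to its compensator whenever it tends to infinity. We apply this to the number of vertices of degree greater than $k$, for $k\ge2$.

A core vertex $v$ gains leaves at rate $L_v+\sum_u1/D_u$, summed over its core neighbours $u$. Once the core has two vertices, this rate lies in $[L_v,D_v-\frac12]$. If $D_v=k$ and $J_v<j$, then $L_v\ge k-j$ by (3). Hence (11) yields
$$(k-j)(p_k-h_j)\le\mu Q_{k+1}\le(k-\tfrac12)p_k\qquad(1\le j<k).\tag{13}$$
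In particular $p_k>0$. Taking $j=\lfloor\sqrt k\rfloor$ and using (12),
$$\frac{Q_k}{Q_{k+1}}=1+\frac{p_k}{Q_{k+1}}=1+\frac\mu k+O(k^{-3/2}).$$
So $k^\mu Q_k$ has a finite positive limit, and $p_k\sim\mu Q_k/k$. This proves part 2.

**Upper bound on $\mu$.** Once the core has two vertices, it grows at rate $\sum_vL_v/D_v\le\sum_v(1-1/D_v)$. The same compensator argument gives
$$\mu\le1-\sum_{k=2}^5p_k/k.$$
Suppose that $\mu\ge3/4$. Then (13) gives $p_k/Q_k\ge3/(4k+1)$. So $(p_k)$ is stochastically dominated by the law with these hazard rates, whose masses at $2,3,4,5$ are $\frac13,\frac2{13},\frac{20}{221},\frac{40}{663}$. Hence
$$\sum_{k=2}^5p_k/k\ge\tfrac{335}{1326}>\tfrac14,$$
a contradiction. Thus $\mu<3/4$.

**Lower bound on $\mu$.** Put $s=\sqrt2-1$, so that $1/(2+s)=s$. Let $\Psi(t)=\sum_vL_v/(D_v+s)$, summed over the core vertices other than $o$. These satisfy $D_v-L_v\ge1$.

No gain of a leaf decreases $\Psi$, and neither does the birth of a child of $o$. For $v\ne o$ in state $(L,D)$, the points of $B_v$ and $A_v$ contribute a drift of at least
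$$\frac{L(1+s)}{(D+s)(D+s+1)}+\frac LD\Big(s-\frac1{D+s}\Big)=\frac L{D+s}\Big(s+\frac{\sqrt2}{D+\sqrt2}-\frac{2s}D\Big)\ge\frac{sL}{D+s}.$$
The last inequality holds because $\sqrt2D/(D+\sqrt2)$ is increasing and equals $2s$ at $D=2$.

The jumps of $\Psi$ are bounded and occur at rate at most $N(t)$, so Dynkin's formula applies. It gives $\mathbb EC(t)\ge\mathbb E\Psi(t)\ge e^{s(t-1)}\mathbb E\Psi(1)$ for $t\ge1$. As $\mathbb E\Psi(1)>0$, Corollary 5(c) shows that $\mu\ge s$.

**Proof of part 4.** For a core vertex $v$, the drift of $L_v$ is at least $L_v-1$. So $e^{-t}(L_v(t)-1)$ is a submartingale, dominated by the integrable variable $\sup_te^{-t}N(t)$. Its limit is $\Gamma Z_v$, because $D_v-L_v\le C(t)=o(e^t)$. Also $\sum_vL_v=N-C$. Therefore
$$\mathbb E\Big[\Gamma\sum_vZ_v\Big]\ge e^{-t}\,\mathbb E[N(t)-2C(t)]\longrightarrow\mathbb E\Gamma.$$
Fatou's lemma gives $\sum_vZ_v\le1$, so equality holds almost surely.

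## 7. Height and diameter

Let $H(t)$ be the height of the core from $o$. It differs from the height of the whole tree from vertex 1 by at most 2. Define $c$ by (1).

**Upper bound.** Suppose that $z>1$ and $m(\theta,z)<1$. By Corollary 5(c), the weights of the born labels are almost surely bounded. So $|x|\log z\le\theta\sigma_x+O(1)$ for all born $x$. Hence $\limsup H(t)/t\le c$.

By (4), the same argument applies whenever $1<z<\theta$. This gives $\limsup H(t)/t\le\inf_{\theta>1}\theta/\log\theta=e$. The lower bound on the diameter in [1] shows that $c\ge1/2$.

**Lower bound.** Fix $0<\gamma<\gamma'<c$. For $s\ge0$ put
$$f(s)=\mathbb E^*\sum_{x\text{ first cut}}e^{s(|x|-\gamma\sigma_x)}.$$
Then $f(0)=\infty$. For $s>0$, the definition of $c$ gives $m(s\gamma',e^s)\ge1$, and so $f(s)=m(s\gamma,e^s)>1$.

For $M\ge1$, let $f_M$ be the same expectation restricted to first cuts with $|x|\le M$ and $\sigma_x\le M$. It is finite and continuous. Lemma 1, with $\varepsilon<\min(1,1/\gamma)$, shows that $f_M(s)\to\infty$ as $s\to\infty$. The compact sets $\{s\ge0:f_M(s)\le1\}$ decrease in $M$ and have empty intersection. So we can fix $M$ with $\min_{s\ge0}f_M(s)>1$.

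Chernoff's theorem [3] states that, for bounded i.i.d. variables $\Delta_i$ with $\mathbb P(\Delta_1>0)>0$,
$$\mathbb P(\Delta_1+\dots+\Delta_k\ge0)^{1/k}\to\inf_{s\ge0}\mathbb Ee^{s\Delta_1}.$$
Apply it to the normalised intensity of the values $|x|-\gamma\sigma_x$ over the restricted first cuts. Consider the $k$th-generation individuals of the branching process that are reached by restricted steps and satisfy $|x|\ge\gamma\sigma_x$. Their expected number is $(\min f_M+o(1))^k$, which exceeds 1 for some $k$.

Restarting at these individuals gives a supercritical Galton–Watson process with finite offspring numbers. On survival it has an infinite line of descent. Along this line $|x|\ge\gamma\sigma_x$, and the birth times tend to infinity with gaps at most $kM$. So with positive $\mathbb P^*$-probability,
$$H(t)\ge\gamma(t-kM)\qquad\text{for all }t.\tag{14}$$

By Lemma 3, the friend tree almost surely has a first cut, and the subtree of that cut has infinitely many first cuts of its own. Their subtrees are disjoint and independent with law $\mathbb P^*$. Almost surely, at least two of them satisfy (14). Thus the height is at least $\gamma t-O(1)$ and the diameter is at least $2\gamma t-O(1)$.

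The diameter is at most $2H(t)+2$. Letting $\gamma\uparrow c$ and using (2) proves part 3 and the bound $c\le e$. This completes the proof of the theorem. ∎
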